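\documentclass{article}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\fe}{\mathfrak{e}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\W}{\mathcal{W}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]

\begin{document}
\title{Relative Periodic Orbits in the Spatial Anisotropic Kepler Problem\\ via Winding Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hu, Ou and Qiao proved that the reduced spatial anisotropic Kepler problem with parameter $\beta\in(-1,0]$ has infinitely many periodic orbits on every compact regular energy surface. Their proof uses a volume formula from embedded contact homology, Franks' theorem and Maslov-type index theory. We give a short self-contained proof that uses none of these. It combines time reversal, an area argument on a disk and a three-term Fourier recurrence. The orbits it finds are brake orbits.
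\end{abstract}

\bigskip
\noindent{\bf AMS Subject Classification:} 70F10, 37J46, 37E45

\bigskip
\noindent{\bf Key Words: anisotropic Kepler problem, brake orbit, global surface of section, winding number}

\tableofcontents

\section{Introduction and main results}

Gutzwiller \cite{G73} introduced the anisotropic Kepler problem to describe an electron bound to a donor impurity in a semiconductor. In the spatial problem a unit mass at $(x_1,x_2,z)$ moves in the potential $-(x_1^2+x_2^2+(1+\beta)z^2)^{-1/2}$, where $\beta>-1$. Guirao, Llibre and Vera \cite{GLV13} found periodic orbits by averaging near the Kepler case $\beta=0$. For $\beta>0$, Sakaguchi and Shibayama \cite{SS26} obtained a non-planar relative periodic orbit by a minimax method.

Fix the angular momentum $\varpi>0$ about the $z$-axis and put $r=(x_1^2+x_2^2)^{1/2}$. The reduced Hamiltonian is
\[
H(p_r,p_z,r,z)=\frac12(p_r^2+p_z^2)+V(r,z),\qquad V(r,z)=\frac{\varpi^2}{2r^2}-\frac{1}{\sqrt{r^2+(1+\beta)z^2}}.
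\]
Its periodic orbits are the relative periodic orbits of the spatial problem, that is, the motions which repeat up to a rotation about the $z$-axis. A periodic orbit on which $p_r=p_z=0$ at some instant is called a \emph{brake orbit}. Throughout, we assume $-1<2h\varpi^2<0$ and write
\[
\M=H^{-1}(h),\qquad \nu=\sqrt{1+\beta},\qquad \fe=\sqrt{1+2h\varpi^2}\in(0,1).
\]
The set $\M\cap\{z=p_z=0\}$ is the planar Kepler orbit $\zeta_k$, given by
\begin{equation}\label{eq:kepler}
r_k=\frac{\varpi^2}{1+\fe\cos\theta},\qquad \dot r_k=\frac{\fe\sin\theta}{\varpi},\qquad \dot\theta=\frac{\varpi}{r_k^2}.
\end{equation}
A \emph{disk-like global surface of section} is an embedded closed disk bounded by a periodic orbit, the \emph{binding}, whose interior is transverse to the flow and is met by every other orbit in both forward and backward time. We give a new proof of the following theorem of Hu, Ou and Qiao \cite[Theorem 1.1]{HOQ26}.

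\begin{thm}\label{thm:main}
Let $\beta>-1$ and $-1<2h\varpi^2<0$.
\begin{enumerate}
\item[(i)] $\M$ is a compact regular energy surface of contact type, homeomorphic to $\mathbb S^3$. The sets $\Sigma_\pm=\M\cap\{z=0,\ \pm p_z\ge0\}$ are disk-like global surfaces of section with binding $\zeta_k$.
\item[(ii)] If $\beta\in(-1,0]$, then $\M$ carries infinitely many periodic orbits. In fact it carries infinitely many brake orbits.
\end{enumerate}
\end{thm}

The proof in \cite{HOQ26} follows the work of Hu, Liu, Ou, Qiao and Salom\~ao \cite{HLOQS26} on the isosceles three-body problem. It has two parts. First, Franks' theorem \cite{F96} and the volume formula of Cristofaro-Gardiner, Hryniewicz, Hutchings and Liu \cite{CHHL23}, which rests on embedded contact homology, show that if there are finitely many periodic orbits, then the rotation number of $\zeta_k$ is irrational and equal to $\nu$. Second, this is excluded by a study of degenerate curves with Maslov-type indices, with separate arguments for $\beta<-3/4$ and $\beta>-3/4$. Hu, Ou, Qiao and Yang \cite{HOQY26} treated $\beta>0$ with the same tools.

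We keep this outline and replace both parts. For the first, we write the flow as a periodic flow on a disk whose vector field is $1/\nu$ times that of the Kepler problem. Pairs of points then wind about each other at the mean rate $1/\nu$, and no volume has to be computed. If there are finitely many brake orbits, time reversal gives a segment with disjoint iterates. These cut the disk into thin sectors, which force the mean rate to equal the rotation number of the boundary. For the second part, one estimate on Fourier coefficients covers all $\beta\in(-1,0)$.

\begin{rem}\rm
Several ingredients have earlier sources, although no theorem from them is used in the proof. The disk model and its winding numbers appear in \cite{HLOQS26} for the isosceles problem. The mean winding number is the form of the Calabi invariant due to Fathi and to Gambaudo and Ghys \cite{GG97}. That it equals the rotation number for pseudo-rotations is a difficult theorem, proved in various forms by Hutchings \cite{H16}, Pirnapasov \cite{P21} and Le Calvez \cite{LC23}; see also \cite{J21,BLP24}. Proposition \ref{prop:arc} below is a case in which it has an elementary proof. Iterating a line of symmetry goes back to Birkhoff \cite{B15}. Kang \cite{K14} combined this with area arguments, applied to the outermost segment of the line as in Corollary \ref{cor:criterion}, to prove a reversible version of Franks' theorem. His result together with \cite{HOQ26} would also give the statement on brake orbits. Three-term recurrences for Ince's equation are classical \cite[Chapter 7]{MW66}.
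\end{rem}

Section 2 proves part (i), constructs the flow on the disk and gives a criterion for infinitely many brake orbits. Section 3 verifies the criterion and proves part (ii).

\section{Analysis of the Energy Surface}

\subsection{The topology and the global surfaces of section}

Put $x=(p_r,r)$ and introduce polar coordinates by
\[
\nu z-ip_z=\sqrt{2I}\,e^{i\phi}.
\]
Then $H$ becomes a function that does not involve $\nu$:
\[
G(x,I,\phi)=\frac{p_r^2}{2}+\frac{\varpi^2}{2r^2}+I\sin^2\phi-\frac1{\sqrt{r^2+2I\cos^2\phi}}.
\]
It is smooth for $I>-r^2/2$, and $G_I=\sin^2\phi+(r^2+2I\cos^2\phi)^{-3/2}\cos^2\phi>0$. For $I>0$, Hamilton's equations give
\begin{equation}\label{eq:ham}
\dot p_r=-G_r,\qquad \dot r=G_{p_r},\qquad \dot\phi=\nu G_I .
\end{equation}
The inequality $G(x,0,\phi)\le h$ defines the smooth closed disk
\[
D=\{(p_r,r):\ (\varpi p_r)^2+(\varpi^2/r-1)^2\le \fe^2\},
\]
whose boundary is traversed counterclockwise by \eqref{eq:kepler}. Since $G$ increases with $I$ and is positive for large $I$, the equation $G=h$ has a solution $I\ge0$ exactly when $x\in D$. This solution $I=K(x,\phi)$ is unique, and by the implicit function theorem it extends smoothly across $\partial D$. It is positive in the interior $D^\circ$, vanishes on $\partial D$, and is even in $p_r$ and in $\phi$.

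\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
By the above, $\M$ is obtained from $D\times\mathbb S^1$ by collapsing each circle $\{x\}\times\mathbb S^1$ with $x\in\partial D$ to a point. So it is compact and homeomorphic to $\mathbb S^3$. It is regular, because the only critical point $(0,0,\varpi^2,0)$ of $H$ has energy $-1/(2\varpi^2)<h$.

The contact form is the usual one for a mechanical system. With $q=(r,z)$ and $p=(p_r,p_z)$, let $\lambda=p\cdot dq-\varepsilon\,d(p\cdot\nabla V)$. Then $d\lambda=dp\wedge dq$, and for small $\varepsilon>0$ the Hamiltonian vector field $X_H$ satisfies
\[
\lambda(X_H)=|p|^2-\varepsilon\,\nabla^2V(p,p)+\varepsilon|\nabla V|^2\ge\tfrac12|p|^2+\varepsilon|\nabla V|^2>0\quad\text{on }\M.
\]
As $X_H$ spans the kernel of $d\lambda|_{\M}$, the form $\lambda|_\M$ is a contact form.

Finally, $\Sigma_\pm$ are the two hemispheres, bounded by $\zeta_k$, of the sphere $\{z=0,\ \varpi^2|p|^2+(\varpi^2/r-1)^2=\fe^2\}$. Their interiors are the sets $\{\phi=\mp\pi/2\}$ in $\M\setminus\zeta_k$. By \eqref{eq:ham} and compactness, $\dot\phi$ has a positive lower bound on $\M\setminus\zeta_k$. Hence every orbit other than $\zeta_k$ crosses both interiors transversally, in both time directions.
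\end{proof}

\subsection{The return map}

Take $s=\phi/2\pi$ as the new time. Since $\nabla_xK=-\nabla_xG/G_I$, equations \eqref{eq:ham} become
\begin{equation}\label{eq:disk}
\frac{dx}{ds}=\frac1\nu X(x,s),\qquad X(x,s)=2\pi\,(K_r,-K_{p_r})(x,2\pi s).
\end{equation}
The field $X$ is smooth, $1$-periodic in $s$, divergence free and tangent to $\partial D$, and \emph{it does not depend on $\nu$}. Let $f:D\to D$ be the time-one map of \eqref{eq:disk}. It preserves area, and on $D^\circ$ it is the return map to $\{\phi=0\}$.

Let $R(p_r,r)=(-p_r,r)$, and let $S=D^\circ\cap\{p_r=0\}$ be the segment fixed by $R$. By the evenness of $K$, if $x(s)$ solves \eqref{eq:disk}, then so does $Rx(-s)$. Thus $Rf^n=f^{-n}R$, and
\begin{equation}\label{eq:rev}
x\in S,\ f^n(x)\in S\quad\Longrightarrow\quad f^{2n}(x)=x .
\end{equation}
Since $p_z=0$ when $\phi=0$, every periodic point of $f$ in $S$ lies on a brake orbit.

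On $\partial D$, equation \eqref{eq:disk} describes the linearized equation along $\zeta_k$,
\begin{equation}\label{eq:lin}
\ddot z+\nu^2r_k^{-3}z=0 .
\end{equation}
Indeed, for a real solution $z\not\equiv0$, the angle $\phi=\arg(\nu z-i\dot z)$ satisfies $\dot\phi=\nu(\sin^2\phi+r_k^{-3}\cos^2\phi)$. This is \eqref{eq:ham} with $I=0$, so $(\dot r_k,r_k)$ solves \eqref{eq:disk} as a function of $s=\phi/2\pi$. The rotation number of \eqref{eq:disk} on $\partial D$, in turns per unit of $s$, is therefore
\begin{equation}\label{eq:alpha}
\alpha_\nu=\lim_{t\to\infty}\frac{\theta(t)}{\phi(t)}.
\end{equation}

\subsection{A criterion for infinitely many brake orbits}

Identify the plane with $\mathbb C$, and let $\mu$ be area on $D$, normalized by $\mu(D)=1$. Let $Y(x,s)$ be any smooth vector field on $D$ that is $1$-periodic in $s$, divergence free and tangent to $\partial D$. Write $g_s$ for its flow from time $0$ to time $s$, and put $g=g_1$. Let $\alpha\in\rr$ be its rotation number on $\partial D$, so that a boundary point makes $n\alpha+O(1)$ turns in time $n$.

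The \emph{winding number} of two distinct points $x,y\in D$ in time $n$ is
\[
W_n(x,y)=\frac1{2\pi}\Big[\arg(g_sx-g_sy)\Big]_{s=0}^{s=n}
=\frac1{2\pi}\int_0^n\operatorname{Im}\frac{Y(g_sx,s)-Y(g_sy,s)}{g_sx-g_sy}\,ds .
\]
It is continuous off the diagonal, and $W_n/n$ is uniformly bounded because $Y$ is Lipschitz. Since $g_s$ preserves $\mu$,
\begin{equation}\label{eq:mean}
\frac1n\iint W_n\,d\mu\,d\mu=\W(Y):=\frac1{2\pi}\int_0^1\!\!\iint\operatorname{Im}\frac{Y(x,s)-Y(y,s)}{x-y}\,d\mu(x)\,d\mu(y)\,ds .
\end{equation}
We call $\W(Y)$ the \emph{mean winding number}. It is linear in $Y$.

If $o\in D^\circ$ is a fixed point of $g$ and $b\in\partial D$, then
\begin{equation}\label{eq:ob}
W_n(o,b)=n\alpha+O(1).
\end{equation}
To see this, choose a closed topological disk $B\subset D^\circ$ containing the loop $s\mapsto g_s(o)$. On $B\times\partial D$ the angle $\arg(y-x)-\theta(y)$ has degree zero along $\partial D$. So it has a continuous real branch, which is bounded, and \eqref{eq:ob} follows.

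\begin{prop}\label{prop:arc}
Let $o\in D^\circ$ be a periodic point of $g$. Let $\gamma$ be a line segment from $o$ to $\partial D$ whose interior $\gamma^\circ$ lies in $D^\circ$ and is disjoint from $g^n(\gamma^\circ)$ for all $n\ne0$. Then $\alpha$ is irrational and $\W(Y)=\alpha$.
\end{prop}

\begin{proof}
If $o$ has period $\ell$, replace $Y$ by $\ell\,Y(x,\ell s)$. This replaces $g$ by $g^\ell$ and multiplies both $\alpha$ and $\W(Y)$ by $\ell$. So we may assume $g(o)=o$.

\smallskip
\emph{Step 1. The iterates of $\gamma$ are arranged like an orbit of an irrational rotation.}
The universal cover of $D\setminus\{o\}$ is a strip with one boundary line. Let $\tau$ be the deck transformation of one counterclockwise turn. Let $\tilde g$ be the lift of $g$ which, on the boundary line, is obtained by following the flow. These two maps commute and preserve the lifted area. Fix a lift $\tilde\gamma$ of $\gamma^\circ$ and put
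\[
\gamma_{n,m}=\tilde g^{\,n}\tau^m\tilde\gamma,\qquad (n,m)\in\zz^2 .
\]
These curves are pairwise disjoint, and each runs across the strip. Hence they are totally ordered, and $\tilde g$ and $\tau$ preserve the order. For $n\neq0$, the curve $\gamma_{n,m}$ lies between two consecutive lifts of $\gamma^\circ$, which bound a region of area $1$. So the area between any two distinct curves is finite and positive.

Let $a$ be the signed area from $\gamma_{0,0}$ to $\gamma_{1,0}$, counted positively in the direction of $\tau$. By additivity and invariance, the signed area from $\gamma_{0,0}$ to $\gamma_{n,m}$ is $na+m$. This is nonzero for $(n,m)\ne(0,0)$, so $a$ is irrational. Moreover, the curves are ordered as the numbers $na+m$. In particular, for $n\geq1$ the curve $\gamma_{n,0}$ lies between $\gamma_{0,\lfloor na\rfloor}$ and $\gamma_{0,\lfloor na\rfloor+1}$. Looking at the endpoints on the boundary line, we get $\alpha=a$.

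Thus $\alpha$ is irrational, $g$ has no periodic point on $\partial D$, and the closed arcs $g^n(\gamma)$ meet only at $o$. Give $g^n(\gamma)$ the label $n\alpha\in\rr/\zz$. The labels are dense and have the same cyclic order as the arcs. Below, an \emph{interval} means a closed interval $J\subset\rr/\zz$ whose endpoints are two distinct labels. The two corresponding arcs bound a closed sector $\bar U(J)$ with vertex $o$, which is a topological disk. Put $U(J)=\bar U(J)\setminus\{o\}$. Then
\[
\mu(U(J))=|J|,\qquad g(U(J))=U(J+\alpha).
\]
The sets $U(J)$ are nested for nested intervals and disjoint for disjoint intervals.

\smallskip
\emph{Step 2. Points in disjoint sectors wind at the rate $\alpha$.}
From now on, $n\to\infty$ along a fixed sequence with $n\alpha\to0$ in $\rr/\zz$. Let $J,J'$ be disjoint intervals, and choose disjoint intervals $L,L'$ containing them in their interiors. For large $n$, the map $g^n\times g^n$ sends
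\[
E=\bar U(J)\times U(J')\qquad\text{into}\qquad F=\bar U(L)\times U(L').
\]
The set $F$ is simply connected and misses the diagonal. So $\frac1{2\pi}\arg(x-y)$ has a continuous real branch $\Theta$ on $F$. On the connected set $E$, the function
\[
m_n=W_n(x,y)-\Theta(g^nx,g^ny)+\Theta(x,y)
\]
is continuous and integer valued, hence constant. Evaluate it at $(o,b)$ with $b\in U(J')\cap\partial D$. Since $\Theta$ is bounded on the compact set $\{o\}\times(U(L')\cap\partial D)$, formula \eqref{eq:ob} gives $m_n=n\alpha+O(1)$.

Now $g^n\times g^n$ preserves $\mu\times\mu$, so for each $\delta>0$,
\[
(\mu\times\mu)\{(x,y)\in E:|\Theta(g^nx,g^ny)|>\delta n\}\le(\mu\times\mu)\{(x,y)\in F:|\Theta(x,y)|>\delta n\}\longrightarrow0 .
\]
Also $\Theta/n\to0$ pointwise. Hence $W_n/n\to\alpha$ in measure on $E$.

Finally, divide $\rr/\zz$ into finitely many intervals of length at most $\varepsilon$. Each meets at most three of them, itself included. So the sets $E$ given by disjoint pairs cover $D\times D$ up to measure $3\varepsilon$. As $\varepsilon$ is arbitrary, $W_n/n\to\alpha$ in measure on $D\times D$. Since $W_n/n$ is uniformly bounded, \eqref{eq:mean} gives $\W(Y)=\alpha$.
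\end{proof}

\begin{cor}\label{cor:criterion}
Let $\beta>-1$. If $\M$ carries only finitely many brake orbits, then $\alpha_\nu$ is irrational and $\alpha_\nu=\W(X)/\nu$.
\end{cor}

\begin{proof}
Each of $S$ and $f(S)$ divides $D^\circ$ into two open halves of equal area. If they were disjoint, one half cut by $S$, together with $S$ itself, would lie in a half cut by $f(S)$, and the latter would have larger area. So $S$ meets $f(S)$, and by \eqref{eq:rev} it contains a periodic point of $f$.

A periodic orbit crosses $\{\phi=0\}$ at finitely many points. By hypothesis, $S$ therefore contains only finitely many periodic points. Let $o$ be the one with the largest $r$, and let $\gamma$ be the segment from $o$ to $\partial D$ in the direction of increasing $r$. Then $\gamma^\circ\subset S$ contains no periodic point, so by \eqref{eq:rev} it is disjoint from $f^n(\gamma^\circ)$ for all $n\neq0$. Apply Proposition \ref{prop:arc} to $Y=X/\nu$ and use the linearity of $\W$.
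\end{proof}

\section{Proof of the Main Theorem}

\subsection{The mean winding number}

Since $X$ does not depend on $\nu$, the number $\W(X)$ can be read off from the Kepler problem.

\begin{lem}\label{lem:kepler}
$\W(X)=1$.
\end{lem}

\begin{proof}
Take $\nu=1$. Every orbit in $\M\setminus\zeta_k$ comes from an inclined Kepler ellipse. On it $z$ vanishes exactly twice per revolution, so $\phi$ increases by $2\pi$ per revolution. Hence $f$ is the identity. The function $W_1$ is then integer valued and continuous on the connected set $\{x\ne y\}$, so it equals its mean $\W(X)$ everywhere. Thus $W_n\equiv n\W(X)$, and \eqref{eq:ob} gives $\W(X)=\alpha_1$. For $\nu=1$, equation \eqref{eq:lin} has the solution $z=r_k\cos\theta$, a Cartesian coordinate of the planar ellipse. It vanishes twice per revolution, so $\alpha_1=1$ by \eqref{eq:alpha}.
\end{proof}

\subsection{The Floquet multipliers of the planar Kepler orbit}

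\begin{lem}\label{lem:hill}
Let $0<\nu<1$. Then \eqref{eq:lin} has no complex solution $z\not\equiv0$ which, as a function of $\theta$, satisfies $z(\theta+2\pi)=e^{2\pi i\nu}z(\theta)$.
\end{lem}

\begin{proof}
Write $'=d/d\theta$ and $w=(1+\fe\cos\theta)z=\varpi^2z/r_k$. From \eqref{eq:kepler} we get $w'=\varpi(r_k\dot z-\dot r_kz)$ and $w''=r_k^2(r_k\ddot z-\ddot r_kz)$. Since $\ddot r_k=\varpi^2r_k^{-3}-r_k^{-2}$, equation \eqref{eq:lin} becomes
\[
w''+w=(1-\nu^2)z .
\]
A solution as in the statement has an expansion $z=\sum_{n\in\zz}c_ne^{i(n+\nu)\theta}$ with rapidly decreasing $c_n$. Comparing coefficients gives
\begin{equation}\label{eq:rec}
a_nc_n+\frac\fe2(c_{n-1}+c_{n+1})=0,\qquad a_n=1+\frac{1-\nu^2}{(n+\nu)^2-1}.
\end{equation}
Here
\[
a_0=0,\qquad a_1+a_{-1}=\frac{6}{4-\nu^2}>1,\qquad a_n>1\quad\text{for }|n|\ge2 .
\]
Let $C=\sup_{n\ne0}|c_n|$. For $|n|\ge2$, \eqref{eq:rec} gives $|c_n|\le\fe C$. For $n=0$ it gives $c_{-1}=-c_1$. Subtracting the equation for $n=-1$ from the one for $n=1$ then yields
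\[
(a_1+a_{-1})c_1=\frac\fe2(c_{-2}-c_2),
\]
so $|c_{\pm1}|\le\fe C$ as well. Thus $C\le\fe C$, and $C=0$. The equation for $n=1$ now gives $c_0=0$, so $z\equiv0$.
\end{proof}

\subsection{The proof of Theorem \ref{thm:main}(ii)}

Let $\beta\in(-1,0]$, so that $0<\nu\le1$, and suppose that $\M$ carries only finitely many brake orbits. By Corollary \ref{cor:criterion} and Lemma \ref{lem:kepler}, $\alpha_\nu=1/\nu$ and this number is irrational. In particular $\nu<1$.

Let $M\in\mathrm{SL}(2,\rr)$ be the monodromy matrix of \eqref{eq:lin} over one period of $\zeta_k$, in the variables $(\nu z,-\dot z)$. By \eqref{eq:alpha}, its action on the circle of rays has rotation number $\lim\phi/\theta=\nu$. As $\nu$ is irrational, $M$ has no real eigenvector. So $M$ is conjugate to a rotation, and by the invariance of the rotation number the angle is $\pm2\pi\nu$. Hence $e^{2\pi i\nu}$ is an eigenvalue of $M$, which contradicts Lemma \ref{lem:hill}. \qed

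\begin{rem}\rm
The restriction $\beta\le0$ enters only through Lemma \ref{lem:hill}. For $\beta>0$, it is shown in \cite{HOQY26} that the rotation number $1/\alpha_\nu$ of \eqref{eq:lin} is larger than $\nu$. With that inequality, Corollary \ref{cor:criterion} and Lemma \ref{lem:kepler} give infinitely many brake orbits for $\beta>0$ too.
\end{rem}

\end{document}
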